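\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\hp}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[K\"ahler metrics admitting c-projective vector fields]{K\"ahler metrics of arbitrary dimension and signature\\ admitting c-projective vector fields}
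\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list, near a generic point, all K\"ahler metrics of real dimension $2n\geq4$ and any signature that carry an essential c-projective vector field. Such a list was known for $n=2$. As an application we prove the Yano-Obata conjecture for geodesically complete K\"ahler manifolds of any signature: if such a manifold has a complete essential c-projective vector field, then it is $\mathbb{CP}^n$ with a multiple of the Fubini-Study metric.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions, results and motivation}

Throughout, $(M,g,J)$ is a connected K\"ahler manifold of real dimension $2n\geq4$ and arbitrary signature, with Levi-Civita connection $\nabla$ and K\"ahler form $\omega=g(J\cdot,\cdot)$. A regular curve is \emph{$J$-planar} if its acceleration stays in the complex line spanned by its velocity. K\"ahler metrics on $(M,J)$ with the same $J$-planar curves are \emph{c-projectively equivalent}. A vector field whose local flow permutes the $J$-planar curves is \emph{c-projective}; it is then holomorphic. It is \emph{affine} if it preserves $\nabla$, and \emph{essential} otherwise.

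Which K\"ahler metrics have an essential c-projective vector field? This is the K\"ahler counterpart of Lie's problem on projective vector fields. Bolsinov, Matveev, Mettler and Rosemann \cite{BMMR} answered it locally for $n=2$, and Manno, Schumm and Vollmer \cite{MSV} computed the full c-projective algebras of the resulting surfaces. For $n\geq3$ we know of partial results only. Bolsinov, Matveev and Rosemann \cite{BMR} described the pairs of c-projectively equivalent metrics, extending \cite{ACG} to all signatures. They also analysed the vector fields that could occur on closed manifolds, which belong to our case P1, and gave examples in every dimension and signature. Definite metrics with a large c-projective class were studied in \cite{CMR,MR2}.

Our main result, Theorem \ref{thm:main}, answers the question for all $n\geq 2$ and all signatures. There is no assumption on the curvature, on the size of the c-projective class, or on the Jordan type of the tensors involved.

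One motivation is the Yano-Obata conjecture, by which only $\mathbb{CP}^n$ has an essential one-parameter group of c-projective transformations. It is known for closed manifolds (see \cite{MR1} for definite metrics, \cite{BMMR} for $n=2$ and \cite{BMR} in general) and for complete definite metrics (see \cite{CEMN} and the refinement \cite{MN}). Theorem \ref{thm:YO} settles the case of complete indefinite metrics.

\subsection{Main theorems}\label{sec:theorems}

For a bilinear form $b$ and an endomorphism $L$ we write $bL=b(L\cdot,\cdot)$, and scalars stand for multiples of $\Id$. A holomorphic vector field is identified with the real vector field that acts on holomorphic functions in the same way. We put $d^cf=-\frac14df\circ J$. Most of our metrics fibre over a K\"ahler manifold $S$, possibly a point, which we describe first.

\smallskip
\emph{The base.} Take a finite set $\cC\subset\C$ invariant under conjugation. For each $c\in\cC$ take a finite list of positive integers $k_a$, the same for $c$ and $\bar c$. Let $S$ be a domain with holomorphic coordinates $z^c_{a,r}$, $0\leq r<k_a$. With an auxiliary variable $t$ and $\eps=t-c$, put
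$$
Z^c_a=\sum_r z^c_{a,r}\,\eps^r,\qquad \tilde Z^c_a=\sum_r\overline{z^{\bar c}_{a,r}}\,\eps^r .
$$
Define a complex linear endomorphism $A_S$ of $TS$, with constant matrix in Jordan form, by
\begin{equation}\label{eq:jordan}
dZ^c_a\circ A_S\equiv t\,dZ^c_a\mod \eps^{k_a}.
\end{equation}
A function has \emph{level $j$} at $c$ if it depends only on the variables $z^c_{a,0}$ and $\overline{z^{\bar c}_{a,0}}$ with $k_a\geq j$. It is required to be real-valued if $c\in\R$, and holomorphic in these variables if $c\notin\R$. Choose functions $K^c_j$ of level $j\geq1$, with $K^{\bar c}_j=\overline{K^c_j}$ and $K_j^c=0$ for $j>\max k_a$. For a polynomial $p$ let
\begin{equation}\label{eq:Phi}
\Phi_p=\sum_{c\in\cC}\Res_{t=c}\,p(t)K^c\,dt,\qquad K^c=\sum_j\eps^{-j}K^c_j(Z^c,\tilde Z^c),
\end{equation}
where $K_j^c(Z^c,\tilde Z^c)$ is expanded as a formal Taylor series in $\eps$. We require $\omega_S=dd^c\Phi_1$ to be nondegenerate, and denote its K\"ahler metric by $g_S$.

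\smallskip
\emph{The total space.} Let $\ell=n-\dim_\C S\geq1$. Take real coordinates $\tau_0,\dots,\tau_{\ell-1}$, and coordinates $\rho_1,\dots,\rho_\ell$ that are real or come in conjugate pairs, are distinct and avoid $\cC$. Put
$$
\chi(t)=\prod_i(t-\rho_i),\qquad\chi_i(t)=\frac{\chi(t)}{t-\rho_i},\qquad\Delta_i=\chi_i(\rho_i),\qquad\sigma=\sum_i\rho_i .
$$
Extend $\theta(t^k)=d\tau_k+d^c\Phi_{t^k}$ linearly to polynomials of degree $<\ell$, and let $\vartheta_i=\theta(\chi_i)$. Finally, let $\Theta_i=\Theta_i(\rho_i)$ be nowhere zero functions of one variable. They are real for real $\rho_i$, and holomorphic with conjugate values for a conjugate pair. Define
\begin{equation}\label{eq:g}
g=\sum_{i=1}^\ell\Bigl(\frac{\Delta_i}{\Theta_i}\,d\rho_i^2+\frac{\Theta_i}{\Delta_i}\,\vartheta_i^2\Bigr)+g_S\chi(A_S),\qquad
\omega=\sum_{i=1}^\ell\vartheta_i\wedge d\rho_i+\omega_S\chi(A_S).
\end{equation}

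The degree of mobility $d(g)$, defined in \S\ref{sec:mob}, counts the parameters in the c-projective class of $g$. It is at least two if $g$ has an essential c-projective vector field.

\begin{thm}\label{thm:main}
Let $v$ be an essential c-projective vector field on $(M,g,J)$. Near every point of an open dense subset, and after multiplying $v$ by a nonzero constant, $(g,\omega,v)$ has one of the following forms in suitable coordinates. The pencil case applies if $d(g)=2$, and one of the other two if $d(g)\geq3$.

\smallskip
Pencil case: $g,\omega$ are given by \eqref{eq:g}, the set $\cC$ consists of roots of $q(t)=t^2+\kappa$, and $\Theta_i=b_i\Theta(\rho_i)$ with constants $b_i$. For some $\lambda\in\R$, the pair $\kappa,\Theta$ is one of the following.
\begin{itemize}
\item Case P1: $\kappa=-1$ and $\Theta=(1-t)^{(\ell+1-\lambda)/2}(1+t)^{(\ell+1+\lambda)/2}$.
\item Case P2: $\kappa=0$ and $\Theta=t^{\ell+1}e^{\lambda/t}$.
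\item Case P3: $\kappa=1$ and $\Theta=(1+t^2)^{(\ell+1)/2}e^{-\lambda\arctan t}$.
\end{itemize}
The vector field is
\begin{equation}\label{eq:v}
v=\sum_iq(\rho_i)\partial_{\rho_i}+w+\sum_{k=0}^{\ell-1}\bigl((k+1-\ell)\tau_{k+1}+\lambda\tau_k+\kappa k\,\tau_{k-1}+H_k\bigr)\partial_{\tau_k},
\end{equation}
where $w$ is the holomorphic vector field on $S$ given by
\begin{equation}\label{eq:w}
wz^c_{a,0}=\xi^c_a,\qquad wz^c_{a,1}=\zeta^c_a-2cz^c_{a,1},\qquad wz^c_{a,r}=-2cr\,z^c_{a,r}-(r-1)z^c_{a,r-1}\quad(r\geq2)
\end{equation}
with constants $\xi_a^c,\zeta_a^c\in\C$, and $\zeta=0$ unless $\kappa=0$. Writing $\partial_\xi=\sum\xi^c_a\,\partial/\partial z^c_{a,0}$ and likewise $\partial_\zeta$, the functions
\begin{equation}\label{eq:E}
E^c_j=\bigl(\partial_\xi-\lambda-(2j-\ell-1)c\bigr)K^c_j+(\partial_\zeta+\ell-j)K^c_{j+1},\qquad j\geq1,
\end{equation}
vanish, except that in case P3 with $\lambda=0$ and $2j=\ell+1$ they need only be pluriharmonic. The $H_k$ satisfy $dH_k=-d^c\Phi^E_{t^k}$, where $\Phi^E_p$ is \eqref{eq:Phi} with $E^c_j$ in place of $K^c_j$. Outside the exception they are therefore constants.

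\smallskip
Polynomial case: $g,\omega$ are given by \eqref{eq:g} with $\Theta_i=b\,\Theta(\rho_i)$. Here $b\neq0$ is real, and $\Theta$ is a real monic polynomial of degree $\ell+1$ with $\Theta(A_S)=0$. Up to adding a holomorphic Killing vector field,
$$
v=\sum_i\frac{\Theta(\rho_i)}{\Delta_i}\,\partial_{\rho_i}.
$$

Cone case: There are holomorphic coordinates $x,u,y_1,\dots,y_{n-2}$ and a real function $G(y,\bar y)$ such that, up to adding an affine vector field to $v$, one of the following holds.
\begin{itemize}
\item Case C1: $\omega=dd^c\bigl(\pm|u|^2+|x|^2G\bigr)$ and $v=u(x\partial_x+u\partial_u)$.
\item Case C2: $\omega=dd^c\bigl(x\bar u+\bar xu+|x|^2G\bigr)$ and $v=x(x\partial_x+u\partial_u)$.
\end{itemize}

Conversely, whenever $\omega$ is nondegenerate, each of these cases gives a K\"ahler structure for which $v$ is an essential c-projective vector field.
\end{thm}

\begin{remark}
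The equations $E_j^c=0$ form a triangular system of linear ordinary differential equations with constant coefficients. For example, if $g$ is definite, then all $k_a=1$, all $c$ are real and $\Phi_p=\sum p(c)K_1^c$. For each $c$ there are then two possibilities. Either $\xi^c=0$, $\lambda=(\ell-1)c$ and $K^c_1$ is arbitrary, or $\partial_\xi$ acts as $\partial_x$ for a real linear coordinate $x$, and $K_1^c=e^{(\lambda+(1-\ell)c)x}G$ with an arbitrary function $G$ independent of $x$.
\end{remark}

\begin{remark}
For $n=2$, case P1 corresponds to the classes L2, CL2, D2 of \cite{BMMR}, and P3 to L4, CL4. Case P2 corresponds to L1, CL1, D1 if $\lambda=0$, and to L3, CL3, D3 otherwise. In that dimension $d(g)\geq3$ forces constant holomorphic curvature.

The cases of Theorem \ref{thm:main} overlap, and we do not decide when two sets of data give isometric metrics. If $d(g)\geq3$, the metric and the essential part of $v$ are explicit, but the affine summand of $v$ is arbitrary and we do not normalise it.
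\end{remark}

Let $A$ be the endomorphism that acts on $d\rho_i,\vartheta_i$ as $\rho_i$, and on one-forms from $S$ as $A_S$ does.

\begin{cor}\label{cor:class}
In the pencil case, suppose that the $\Theta_i$ are not all equal to one polynomial annihilating $A_S$. Then every metric c-projectively equivalent to $g$ is a constant multiple of $g$ or of $\det_\C(A-b)^{-1}g(A-b)^{-1}$ with $b\in\R$. Every c-projective vector field is a constant multiple of $v$ plus an infinitesimal homothety.
\end{cor}

The normal forms lead to the following global statement.

\begin{thm}\label{thm:YO}
Let $(M,g,J)$ be geodesically complete, of real dimension $2n\geq4$ and arbitrary signature. If it has a complete essential c-projective vector field, then it is isometric to $\mathbb{CP}^n$ with a nonzero constant multiple of the Fubini-Study metric.
\end{thm}

Both completeness assumptions are needed in every signature. Flat $\C^n$ has the incomplete vector field of case C1. In case P1 with $\ell=n$, the vector field is complete on $\{-1<\rho_1<\dots<\rho_n<1\}\times\R^n$, and the signs of the $b_i$ produce any signature.

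\subsection{Main idea of the proof}

If $d(g)=2$, we use the reduction to a first order system from \cite{Mat,MR1,BMMR} and insert the normal form of \cite{BMR}. The difficulty that is absent for $n=2$ lies in the base. There $v$ induces a vector field $w$ that moves the parallel endomorphism $A_S$, which may have any Jordan type. We encode $A_S$ by truncated power series, an idea of Boubel \cite{Bou}, and straighten the operator $w+q(t)\partial_t$ on them. If $d(g)\geq3$, we use the extended system of \cite{FKMR}.

For Theorem \ref{thm:YO}, the boundedness arguments used on closed manifolds are not available. Instead we show that completeness forces $M$ to realise the whole analytic continuation of the model in the variables $\rho_i$. We then find geodesics that reach the boundary of the model in finite time.

\subsection{Outline}

Known results are collected in \S\ref{sec:prelim}. The base is treated in \S\ref{sec:base}. Theorem \ref{thm:main} and Corollary \ref{cor:class} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:YO} in \S\ref{sec:YO}.

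\section{Preliminaries}\label{sec:prelim}

\subsection{C-projectively equivalent metrics and c-projective vector fields}\label{sec:mob}

We regard $TM$ as a complex bundle, and $\tr$ and $\det$ are taken over $\C$. The hermitian form $\hp XY=g(X,Y)+\mathrm i\,g(JX,Y)$ is complex linear in $Y$. Let $\cA(g)$ be the space of hermitian endomorphisms solving the Domashev-Mike\v s equation
\begin{equation}\label{eq:main}
(\nabla_XA)Y=\hp XY\Lambda+\hp\Lambda YX,\qquad\Lambda=\tfrac12\grad\tr A,
\end{equation}
and let $d(g)=\dim\cA(g)$. We recall two facts from \cite[\S2 and \S4.1]{BMMR}.

First, the metrics c-projectively equivalent to $g$ are $\hat g=|\det A|^{-1}gA^{-1}$ with $A\in\cA(g)$ invertible. Their connections are
\begin{equation}\label{eq:conn}
\hat\nabla_XY=\nabla_XY-\hp UXY-\hp UYX,\qquad U=A^{-1}\Lambda .
\end{equation}
Second, a holomorphic vector field $v$ is c-projective if and only if
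\begin{equation}\label{eq:Av}
\Lie_vg=g(A_v+\tr A_v)\quad\text{for some }A_v\in\cA(g).
\end{equation}
In that case $\Lie_vA-AA_v\in\cA(g)$ for all $A\in\cA(g)$; this is the action of $\Lie_v$ on the solutions of the c-projectively invariant form of \eqref{eq:main}. If $\Lambda$ belongs to $A_v$, then \eqref{eq:main} and \eqref{eq:Av} give
\begin{equation}\label{eq:Lnabla}
(\Lie_v\nabla)(X,Y)=\hp\Lambda XY+\hp\Lambda YX .
\end{equation}
So $v$ is essential exactly when $A_v$ is not parallel.

\subsection{Normal form of a solution}

Let $A\in\cA(g)$ be non-parallel. Then $\Lambda$ is holomorphic, and $\nabla\Lambda$ is hermitian and commutes with $A$ \cite[Propositions 5.6 and 5.13]{CEMN}. The coefficients of $\det(t-A)$ are Killing potentials \cite[\S2.2]{BMMR}, and a Killing potential that vanishes on an open set vanishes identically. Hence a root that is constant on an open set is a root everywhere, with at least the same multiplicity. We can thus write $\det(t-A)=\chi(t)\chi_S(t)$ on $M$, where $\chi_S$ has constant coefficients and no root of $\chi$ is constant on an open set. A point is \emph{regular} if the roots $\rho_1,\dots,\rho_\ell$ of $\chi$ are simple there, differ from those of $\chi_S$, and have nonzero differentials.

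\begin{thm}[{\cite[\S1.3]{BMR}}]\label{thm:BMR}
The regular points form an open dense set. Near each of them, $g,\omega$ have the form \eqref{eq:g} and $A$ is the endomorphism defined before Corollary \ref{cor:class}. Here $(S,g_S)$ is some K\"ahler manifold with a parallel hermitian endomorphism $A_S$, and $\theta(t^k)-d\tau_k$ is any prescribed primitive of $\omega_SA_S^k$ on $S$. Conversely, all such data define a K\"ahler structure with $A\in\cA(g)$.
\end{thm}

Note that $\grad\rho_i=(\Theta_i/\Delta_i)\partial_{\rho_i}$. We write $\cH$ for the common kernel of the $d\rho_i$ and $\vartheta_i$, and put
$$
T=4g(\Lambda,\Lambda)=\sum_i\Theta_i/\Delta_i .
$$
We shall use that $\sum_i\rho_i^k/\Delta_i$ vanishes for $0\leq k<\ell-1$, and equals $1$, $\sigma$, $\frac12(\sigma^2+\sum\rho_i^2)$ for $k=\ell-1,\ell,\ell+1$.

\subsection{The extended system}

\begin{thm}[{\cite[Theorem 5]{FKMR}}]\label{thm:FKMR}
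If $d(g)\geq3$, there is a unique constant $B$ such that every $A\in\cA(g)$ satisfies, with some function $\mu$,
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu+BA,\qquad d\mu=2B\,g(\Lambda,\cdot).
\end{equation}
\end{thm}

For definite metrics the next criterion is found in \cite{CMR}. We need it in the presence of Jordan blocks.

\begin{lem}\label{lem:ext}
In the normal form of Theorem \ref{thm:BMR},
\begin{equation}\label{eq:hor}
\nabla\Lambda|_{\cH}=\frac14\sum_i\frac{\Theta_i}{\Delta_i}(\rho_i-A_S)^{-1}.
\end{equation}
The system \eqref{eq:ext} holds if and only if all $\Theta_i$ are given by one real polynomial $R=4Bt^{\ell+1}+4\mu_0t^\ell+\cdots$ with $R(A_S)=0$. Then $\mu=B\sigma+\mu_0$.
\end{lem}

\begin{proof}
Restricting $2g\nabla\Lambda=\Lie_\Lambda g$ to $\cH$ gives \eqref{eq:hor}. On the span of $\grad\rho_i$ and $J\grad\rho_i$ the endomorphism $\nabla\Lambda$ is a scalar. Since $\nabla_\Lambda\Lambda=\frac18\grad T$, this scalar is $\frac14\partial T/\partial\rho_i$.

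The second equation of \eqref{eq:ext} says that $\mu=B\sigma+\mu_0$. On $\cH^\perp$ the first one then reads $\partial T/\partial\rho_i=4B(\sigma+\rho_i)+4\mu_0$. Equivalently,
$$
\sum_i\frac{\Theta_i-R_0(\rho_i)}{\Delta_i}=0,\qquad R_0=4Bt^{\ell+1}+4\mu_0t^\ell+\mathrm{const}\cdot t^{\ell-1}.
$$
This means that the polynomial interpolating the values $\Theta_i-R_0(\rho_i)$ at the nodes $\rho_i$ has degree $\leq\ell-2$. Such a polynomial is determined by any $\ell-1$ of the nodes, so it depends on none of the $\rho_i$. Thus \eqref{eq:ext} holds on $\cH^\perp$ exactly when $\Theta_i=R(\rho_i)$ with $R$ of the stated shape. In that case
$$
\frac{R(t)}{\chi(t)}=4(Bt+\mu)+\sum_i\frac{\Theta_i}{\Delta_i(t-\rho_i)},
$$
and \eqref{eq:hor} becomes $\nabla\Lambda|_\cH=\mu+BA_S-\frac14R(A_S)\chi(A_S)^{-1}$.
\end{proof}

\section{Normal forms for the base}\label{sec:base}

\subsection{Parallel hermitian endomorphisms}

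The following is a version of Boubel's description \cite{Bou} in terms of potentials.

\begin{prop}\label{prop:base}
{\rm(1)} The functions \eqref{eq:Phi} satisfy $dd^c\Phi_p=(dd^c\Phi_1)\,p(A_S)$. We have $dd^c\Phi_1=0$ if and only if all $K^c_j$ are pluriharmonic. If $dd^c\Phi_1$ is nondegenerate, then $A_S$ is hermitian and parallel for $g_S$.

{\rm(2)} A K\"ahler manifold $S$ with a parallel hermitian endomorphism $A_S$ has local holomorphic coordinates satisfying \eqref{eq:jordan}. In any such coordinates, $\omega_S=dd^c\Phi_1$ for suitable $K^c_j$.
\end{prop}

\begin{proof}
(1) Relation \eqref{eq:jordan} holds for $\tilde Z^c_a$ too, and $K_j^c$ involves only blocks with $k_a\geq j$. Hence $dK^c\circ A_S-t\,dK^c$ has no pole, and $d\Phi_p\circ A_S=d\Phi_{tp}$. As $A_S$ is constant and commutes with $J$, we get $(dd^c\Phi_p)A_S=dd^c\Phi_{tp}$. In particular $A_S$ is hermitian. It is holomorphic, so $\nabla^{0,1}A_S=0$ on $T^{1,0}S$, and taking adjoints gives $\nabla^{1,0}A_S=0$.

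A pluriharmonic $K^c_j$ contributes a pluriharmonic term to every $\Phi_p$. Suppose $dd^c\Phi_1=0$, and let $j$ be maximal with $K_j^c\neq0$. For a suitable $p$ we have $\Phi_p=K^c_j$, so $K^c_j$ is pluriharmonic. Remove it and its conjugate, and repeat.

(2) An endomorphism field that is parallel for a torsion-free connection has constant components in some coordinates \cite{LL,Th}. Apply this to $A_S+bJ$ with $b$ large. Then $J$ is a polynomial in $A_S+bJ$, so both $J$ and $A_S$ become constant, and a linear change gives \eqref{eq:jordan}. The blocks for $c$ and $\bar c$ agree because $A_S$ is hermitian.

By the de Rham-Wu decomposition we may assume $\cC=\{c,\bar c\}$, where possibly $c=\bar c$. Let $N$ be the nilpotent part of $A_S$. Consider real $(1,1)$-forms $\psi$ such that every $\psi\,p(A_S)$ is a closed two-form; $\omega_S$ is one of them. We show by induction on $j$ that such a form with $\psi N^j=0$ has a potential \eqref{eq:Phi}.

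The closed form $\psi N^{j-1}$ annihilates $\im N+\ker N^{j-1}$. It is therefore a form in the variables $z_{a,0}$ with $k_a\geq j$ and their conjugates. If $c\in\R$, it equals $dd^cK_j^c$ for a function of level $j$. If $c\notin\R$, then, $A_S$ being symmetric for it, it contains only terms $dz^c\wedge d\overline{z^{\bar c}}$ and their conjugates. Closedness makes the coefficients of the former holomorphic in $z^c,\overline{z^{\bar c}}$. So the form is $dd^c(K_j^c+\overline{K^c_j})$ with $K_j^c$ of level $j$. In both cases, subtracting from $\psi$ the contribution of these functions to $dd^c\Phi_1$ leaves a form of the same kind that is killed by $N^{j-1}$.
\end{proof}

\subsection{The vector field on the base}

Fix $\ell$, $\lambda$ and $q=t^2+\kappa$, and define on polynomials
$$
Dp=qp'+\bigl(\lambda+(1-\ell)t\bigr)p,\qquad\text{so that}\quad Dt^k=(k+1-\ell)t^{k+1}+\lambda t^k+\kappa k\,t^{k-1}.
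$$
The operator $D$ preserves the polynomials of degree $<\ell$.

\begin{prop}\label{prop:w}
Let $A_S$ be a parallel hermitian endomorphism on a K\"ahler manifold $S$, and let $w$ be a holomorphic vector field with
\begin{equation}\label{eq:base}
\Lie_wA_S=q(A_S),\qquad\Lie_wg_S=g_S\bigl(\lambda+(1-\ell)A_S\bigr).
\end{equation}
Then the eigenvalues of $A_S$ are roots of $q$. Near each point of an open dense set, one can choose the coordinates and the $K^c_j$ so that $w$ and the $E^c_j$ are as in Theorem \ref{thm:main}. Conversely, such data satisfy \eqref{eq:base} and
\begin{equation}\label{eq:wPhi}
w\Phi_p=\Phi_{Dp}+\Phi^E_p .
\end{equation}
\end{prop}

\begin{proof}
For every polynomial $p$ we have $\tr(p'(A_S)q(A_S))=w\tr p(A_S)=0$. Hence $q(c)=0$ for each eigenvalue $c$, and $q=2c\eps+\eps^2$. Take coordinates from Proposition \ref{prop:base}, fix $c$ and drop it from the notation. We work with germs.

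\emph{Step 1: admissible coordinate changes.} Write $z_a=z_{a,0}$, and let $\cO_j$ be the ring of holomorphic functions of the $z_a$ with $k_a\geq j$. Let $R_k$ consist of the polynomials $F=\sum F_r\eps^r$ modulo $\eps^k$, with holomorphic coefficients, such that $dF\circ A_S=t\,dF$.

Let $F_r$ be the first nonzero coefficient of $F\in R_k$. Then $dF_r\circ(A_S-c)=0$ and $dF_r=dF_{k-1}\circ(A_S-c)^{k-1-r}$, so $F_r\in\cO_{k-r}$. Conversely, $\eps^rf(Z)\in R_k$ for $f\in\cO_{k-r}$. So $R_k$ is spanned by such terms.

Any elements $Z_a'\in R_{k_a}$ whose constant terms have independent differentials can replace the $Z_a$. Indeed, their differentials map the generalised $c$-eigenspace $\C[\eps]$-linearly to $\bigoplus_a\C[\eps]/(\eps^{k_a})$. This map is onto modulo $\eps$, hence onto, hence bijective.

Put $W=w+q(t)\partial_t$. Applying $\Lie_w+q\partial_t$ to $dF\circ(A_S-t)=0$ gives
\begin{equation}\label{eq:W}
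d(WF)\circ(A_S-t)+dF\circ\bigl(\Lie_wA_S-q(A_S)\bigr)=0 .
\end{equation}
So $W$ preserves each $R_k$, and $w$ preserves each $\cO_j$.

\emph{Step 2: straightening $W$.} Let $m$ be the largest index with $w\cO_m\neq0$, and let $m=0$ if there is none. If $m>0$, then at a generic point $wz_1\neq0$ for a block, numbered $1$, with $k_1=m$. For $k_a\leq m$, replace $z_a$ by the solution in $\cO_{k_a}$ of $wf=\delta_{a1}$ that agrees with $z_a$ on the hypersurface $z_1=\mathrm{const}$ through the point. Now all $wz_a=\xi_a$ are constants.

Suppose that $WZ_a$ differs from a polynomial in $\eps$ with constant coefficients by $\eps^rh+O(\eps^{r+1})$, where $1\leq r<k_a$. Then $h\in\cO_{k_a-r}$. If we can solve
\begin{equation}\label{eq:hom}
(w+rq'(c))f=h,\qquad f\in\cO_{k_a-r},
\end{equation}
then subtracting $\eps^rf(Z)$ from $Z_a$ removes this term. If $k_a-r\leq m$, then \eqref{eq:hom} is solvable, because $w$ induces a nonvanishing vector field in the variables of $\cO_{k_a-r}$. If $k_a-r>m$, it is solvable provided $q'(c)\neq0$.

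For a simple root we thus reach $WZ_a=\xi_a$ for all $a$. This used neither the metric nor the degree of $q$.

\emph{Step 3: the double root.} Let $q=t^2$, $N=A_S$ and $k=\max k_a$. We first note that
\begin{equation}\label{eq:lambda0}
k>m\quad\text{implies}\quad\lambda=0 .
\end{equation}
Indeed, $\omega_SN^{k-1}$ is then a nonzero form in variables killed by $w$, while by \eqref{eq:base} its Lie derivative is $\lambda\,\omega_SN^{k-1}$.

If $k\leq m+1$, all equations \eqref{eq:hom} are solvable. So assume $k\geq m+2$. As $wz_a=0$ for $k_a>m$, the field $w$ lies in $\im N+\ker N^m$. Hence $N^mw=N^{m+1}w'$ for a holomorphic field $w'$. The endomorphisms $L=\nabla w$ and $L'=\nabla w'$ satisfy
$$
N^mL=N^{m+1}L',\qquad L+L^*=(1-\ell)N,\qquad[N,L]=N^2 .
$$
By the adjoint of the first relation, $L^*N^m$ vanishes on $\mathcal K=\ker N^{m+1}$. By the second, so does $LN^m$. By the third, so does $N^mL=LN^m+mN^{m+1}$. Thus $L'\mathcal K\subset\mathcal K$. Since $\mathcal K$ is parallel, $w'$ projects to the local leaf space $S'=S/\mathcal K$. Moreover $N^{m+1}[N,L']=N^{m+2}$, so $\Lie_{w'}N=N$ on $S'$.

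The $Z_a$ modulo $\eps^{k_a-m-1}$, for $k_a\geq m+2$, are coordinates on $S'$. Apply Steps 1 and 2 on $S'$, with the polynomial $t$ in place of $q$. This gives new coordinates on $S'$ that $W'=w'+\eps\partial_\eps$ maps to constants $\zeta_a$. Each is a sum of terms $\eps^rf(Z)$ with $f\in\cO_{k_a-r}$. The same sum defines an element of $R_{k_a}$, which we take as the new $Z_a$. From $N^mw=N^{m+1}w'$ we get $\eps^m\,wZ_a\equiv\eps^{m+1}w'Z_a$ modulo $\eps^{k_a}$, and therefore
$$
WZ_a\equiv\eps\,W'Z_a\equiv\eps\zeta_a\mod\eps^{k_a-m}.
$$
In all blocks, the remaining error terms have $k_a-r\leq m$ and are removed by \eqref{eq:hom}. For every $q$ we have now reached $WZ_a=\xi_a+\eps\zeta_a$, which is \eqref{eq:w}.

\emph{Step 4: the metric.} Let $w$ be any field of the form \eqref{eq:w}. By \eqref{eq:W} with $F=Z_a$, it satisfies the first equation of \eqref{eq:base}. By the chain rule, modulo terms without a pole,
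$$
WK^c\equiv\bigl(\lambda-(\ell+1)t\bigr)K^c+\sum_j\eps^{-j}E^c_j(Z^c,\tilde Z^c).
$$
A derivative has no residue, so $w\Res pK^cdt=\Res\bigl(p\,WK^c+(pq)'K^c\bigr)dt$. This proves \eqref{eq:wPhi}. By Proposition \ref{prop:base}(1), the second equation of \eqref{eq:base} holds if and only if all $E_j^c$ are pluriharmonic. In particular the converse statement is proved.

It remains to remove the $E_j$ by adding pluriharmonic functions to the $K_j$. Put $\lambda_j=\lambda+(2j-\ell-1)c$. On pluriharmonic germs of level $j$, the operator $\partial_\xi-\lambda_j$ is onto if $\lambda_j\neq0$, and also if $c\in\R$ and $j\leq m$.

For $c\neq0$, go through the $j$ in decreasing order and achieve $E_j=0$ whenever this operator is onto. At most one $\lambda_j$ vanishes. For $c=\pm\mathrm i$ this is the exception in Theorem \ref{thm:main}. If $c=\pm1$, $\lambda_j=0$ and $j>m$, then the equations $E_r=0$ for $r>j$ give $K_r=0$ for $r>j$. So $E_j=0$ automatically.

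For $c=0$ and $m<j\leq k$, \eqref{eq:lambda0} gives $E_j=(\partial_\zeta+\ell-j)K_{j+1}$. This operator either kills all functions of level $j+1$, or is onto on the pluriharmonic ones. So we can achieve $E_j=0$ by changing $K_{j+1}$. Then we treat $j=m,\dots,1$ by changing $K_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The pencil case}\label{sec:pencil}

Let $d(g)=2$. Then $\Lie_vA_v-A_v^2$ is a constant linear combination of $A_v$ and $\Id$. After rescaling $v$ and adding a constant to $A_v$, we obtain a non-parallel $A\in\cA(g)$ such that, on all of $M$,
\begin{equation}\label{eq:pencil}
\Lie_vA=q(A),\qquad\Lie_vg=g(A+\sigma+\lambda).
\end{equation}
Here $q=t^2+\kappa$ with $\kappa\in\{-1,0,1\}$, the number $\lambda$ is constant, and $\sigma=\tr A-\mathrm{const}$ is the sum of the roots of $\chi$.

Let $\varphi_s$ be the flow of $v$. At each point, $\varphi_s^*A$ solves the Riccati equation $\frac d{ds}\varphi_s^*A=q(\varphi_s^*A)$. So it is a fractional linear function of $A$. In the normal form of Theorem \ref{thm:BMR} it follows that $v\rho_i=q(\rho_i)$, and that the flow preserves $\cH$ and $\cH^\perp$. Hence $v$ projects to a holomorphic field $w$ on $S$ with $\Lie_wA_S=q(A_S)$. From $v\rho_i=q(\rho_i)$ we get
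\begin{equation}\label{eq:ids}
\begin{gathered}
\Lie_vd\rho_i=2\rho_i\,d\rho_i,\qquad v\Delta_i=\bigl((\ell-2)\rho_i+\sigma\bigr)\Delta_i,\\
(v+q\partial_t)\chi=(\ell t+\sigma)\chi,\qquad(v+q\partial_t)\chi_i=\bigl((\ell-1)t+\sigma-\rho_i\bigr)\chi_i .
\end{gathered}
\end{equation}
By the third identity, the equation for $\Lie_vg$ restricted to $\cH$ is equivalent to the second equation of \eqref{eq:base}. Differentiating $g^{-1}(d\rho_i,d\rho_i)=\Theta_i/\Delta_i$ along $v$ gives
\begin{equation}\label{eq:Theta}
v(\Theta_i/\Delta_i)=(3\rho_i-\sigma-\lambda)\,\Theta_i/\Delta_i,\qquad\text{that is,}\qquad q\,\Theta_i'=\bigl((\ell+1)t-\lambda\bigr)\Theta_i .
\end{equation}
Away from the roots of $q$, the solutions are those in P1--P3. Near a generic point we put $(S,w)$ into the form of Proposition \ref{prop:w}, and choose the $d^c\Phi_{t^k}$ as primitives in Theorem \ref{thm:BMR}.

Now take any data as in the pencil case, and let $v_0$ be the right-hand side of \eqref{eq:v}. The identities \eqref{eq:ids} and \eqref{eq:Theta} hold for $v_0$. By \eqref{eq:wPhi} and the choice of the $H_k$, we have $\Lie_{v_0}\theta(p)=\theta(Dp)$ for every $p$ of degree $<\ell$ with constant coefficients. Therefore
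$$
\Lie_{v_0}\vartheta_i=\theta(D\chi_i+v_0\chi_i)=(\sigma-\rho_i+\lambda)\vartheta_i .
$$
So $\Lie_{v_0}$ multiplies each of $\frac{\Delta_i}{\Theta_i}d\rho_i^2$, $\frac{\Theta_i}{\Delta_i}\vartheta_i^2$ and $\vartheta_i\wedge d\rho_i$ by $\rho_i+\sigma+\lambda$. Together with \eqref{eq:base} this gives
$$
\Lie_{v_0}g=g(A+\sigma+\lambda),\qquad\Lie_{v_0}\omega=\omega(A+\sigma+\lambda).
$$
Thus $v_0$ is holomorphic and satisfies \eqref{eq:Av} with $A_{v_0}=A+\mathrm{const}$. With Theorem \ref{thm:BMR} and Proposition \ref{prop:base}, this proves the converse statement in the pencil case.

Finally, for the given $v$, the difference $v-v_0$ has the form $\sum f_k\partial_{\tau_k}$ and preserves $g$, $J$ and the $\rho_i$. It then preserves $\vartheta_i=\pm(\Delta_i/\Theta_i)\,d\rho_i\circ J$, and hence each $\theta(t^k)$. So $df_k=0$, and the $f_k$ can be absorbed into the $H_k$.

\subsection{The polynomial case}

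Let $d(g)\geq3$ and $A=A_v$, and suppose $B\neq0$ in Theorem \ref{thm:FKMR}. By Theorem \ref{thm:BMR}, Proposition \ref{prop:base} and Lemma \ref{lem:ext}, the metric has the stated form with $b=4B$.

Conversely, every metric of that form satisfies \eqref{eq:ext}. So the holomorphic field $v_0=\Lambda/(2B)=\sum\Theta(\rho_i)\Delta_i^{-1}\partial_{\rho_i}$ satisfies $\Lie_{v_0}g=g(A+\sigma+\mathrm{const})$. It is therefore an essential c-projective vector field.

For the given $v$, the difference $v-v_0$ is an infinitesimal homothety. Multiplying $g$ by a constant divides $B$ by that constant, while $B$ is the same on all connected open subsets of $M$. Hence $v-v_0$ is Killing.

\subsection{The cone case}

Let $d(g)\geq3$, $A=A_v$ and $B=0$. Then $\mu$ is constant.

\begin{lem}
The field $\Lambda$ is parallel, and near a regular point there is a vector field $\cE$ with $\nabla\cE=\Id$.
\end{lem}

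\begin{proof}
Put $f=\tr A$, so that $\Hess f=2\mu g$. From \eqref{eq:main}, \eqref{eq:Av} and \eqref{eq:Lnabla},
\begin{align*}
\Hess(vf)(X,X)&=2\mu\,g((A+f)X,X)+4\Re\bigl(\hp\Lambda X^2\bigr),\\
\Hess(\tr A^2)(X,X)&=4\mu\,g(AX,X)+4g(\Lambda,\Lambda)g(X,X)+4\Re\bigl(\hp\Lambda X^2\bigr).
\end{align*}
The difference is the Hessian of the trace of $\Lie_vA-A^2\in\cA(g)$. By Theorem \ref{thm:FKMR} it is a multiple of $g$. So $\mu A$ is scalar at each point. Since $A$ has a simple eigenvalue at regular points and $n\geq2$, we get $\mu=0$.

Put $\Lambda_0=\Lambda$. If $\Lambda_k$ is parallel, choose a complex function $f_k$ with $df_k=\hp\cdot{\Lambda_k}$ and put $\Lambda_{k+1}=A\Lambda_k-f_k\Lambda$. By \eqref{eq:main},
$$
\nabla\Lambda_{k+1}=\hp\Lambda{\Lambda_k}\,\Id,
$$
and the factor is constant. If it is nonzero, a complex multiple of $\Lambda_{k+1}$ is the required field. Otherwise $\Lambda_{k+1}$ is parallel and we continue. If the process never stopped, we would have $0=4g(A^k\Lambda,\Lambda)=\sum_i\rho_i^k\Theta_i/\Delta_i$ for all $k$. This is impossible, because the $\rho_i$ are distinct and $\Theta_i\neq0$.
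\end{proof}

Consider any K\"ahler manifold with a parallel field $\Lambda\neq0$ and a field $\cE$ with $\nabla\cE=\Id$. The function $z=\hp\Lambda\cE$ is holomorphic with $dz=\hp\Lambda\cdot$, and the curvature annihilates $\cE$ and $J\cE$. Hence
$$
(\Lie_{z\cE}\nabla)(X,Y)=\nabla^2_{X,Y}(z\cE)=\hp\Lambda XY+\hp\Lambda YX .
$$
So $z\cE$ is an essential c-projective vector field. In our situation, $v-z\cE$ is affine by \eqref{eq:Lnabla}.

The function $\Psi=g(\cE,\cE)$ has Hessian $2g$, so $\omega=dd^c\Psi$. It satisfies
\begin{equation}\label{eq:Psi}
\cE\Psi=2\Psi,\qquad(J\cE)\Psi=0,\qquad\Lambda\Psi=2\Re z,\qquad(J\Lambda)\Psi=2\Im z .
\end{equation}
The holomorphic fields $\Lambda,\cE$ satisfy $[\Lambda,\cE]=\Lambda$. On an open dense set they are independent over $\C$ and $z\neq0$. There we can choose holomorphic coordinates with $\Lambda=\partial_u$ and $\cE=x\partial_x+u\partial_u$. Note that $\cE z=z$ and $\Lambda z=g(\Lambda,\Lambda)$.

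If $\Lambda$ is not null, rescale $v$ so that $g(\Lambda,\Lambda)=\pm1$, and take $u=\pm z$. If $\Lambda$ is null, take $x=z$. By \eqref{eq:Psi}, the function $\Psi\mp|u|^2$, respectively $\Psi-x\bar u-\bar xu$, has the form $|x|^2G(y,\bar y)$. Up to the sign of $v$, these are C1 and C2.

Conversely, let $\Psi$ be the potential in C1 or C2 and put $\cE=x\partial_x+u\partial_u$. Homogeneity gives $\cE=\frac12\grad\Psi$ and $\Lie_\cE g=2g$, so $\nabla\cE=\Id$. The holomorphic field $\partial_u$ is parallel, because its dual form $\hp{\partial_u}\cdot$ equals $\pm du$ or $dx$ and is holomorphic. So the computation above applies. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:class}]
By Theorem \ref{thm:FKMR} and Lemma \ref{lem:ext}, the space $\cA(g)$ is spanned by $\Id$ and $A$. Both claims now follow from \S\ref{sec:mob}.
\end{proof}

\section{Proof of the Yano-Obata conjecture for complete metrics of arbitrary signature}\label{sec:YO}

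By \cite[Theorem 7.6]{CEMN}, a complete positive definite K\"ahler metric with a complete essential c-projective vector field has constant positive holomorphic curvature. This is Theorem \ref{thm:YO} for definite $g$. From now on, $g$ is complete and indefinite, and $v$ is a complete essential c-projective vector field with flow $\varphi_s$. We derive a contradiction.

\subsection{Metrics satisfying the extended system}

The idea of comparing affine parameters along geodesics is taken from \cite{KM}; see also \cite[\S7]{CEMN}.

\begin{lem}\label{lem:null}
Let $A\in\cA(g)$ be invertible and satisfy \eqref{eq:ext}. If $\hat g=|\det A|^{-1}gA^{-1}$ is complete as well, then $\hat\nabla=\nabla$.
\end{lem}

\begin{proof}
Put $f=\det A$, $U=A^{-1}\Lambda$ and $\nu=\mu-g(\Lambda,U)$. From \eqref{eq:main} and \eqref{eq:ext},
$$
df=2f\,g(U,\cdot),\qquad\nabla_XU=-\hp XUU+\nu A^{-1}X+BX,\qquad d\nu=-2\nu\,g(U,\cdot).
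$$
Let $X$ be a null vector. After multiplying it by a complex number of modulus one, $\hp XU$ is real. Along the geodesic $\gamma:\R\to M$ with initial velocity $X$, put $u=\hp{\dot\gamma}U$ and $\eta=\nu\,g(A^{-1}\dot\gamma,\dot\gamma)$. Then $\dot u=-u^2+\eta$, so $u$ stays real. It follows that $\dot f=2uf$ and $\dot\eta=-4u\eta$. Hence $\ddot f=2f(u^2+\eta)$ has zero derivative.

So $f(\gamma(s))$ is a polynomial of degree $\leq2$ without real zeros. By \eqref{eq:conn}, $\hat\nabla_{\dot\gamma}\dot\gamma=-(\dot f/f)\dot\gamma$. Thus $\gamma$ is a geodesic of $\hat g$ with affine parameter $\int ds/f$. If the polynomial were not constant, it would be quadratic and this parameter would be bounded. By completeness of $\hat g$, the point $\gamma(s)$ would then converge as $s\to\infty$, although $|f|\to\infty$. Hence $\hp XU=0$. Null vectors span the tangent space, so $U=0$.
\end{proof}

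The metrics $\varphi_s^*g$ are complete and c-projectively equivalent to $g$. So Lemma \ref{lem:null} yields the desired contradiction once \eqref{eq:ext} is known for all elements of $\cA(g)$. For $d(g)\geq3$ this is Theorem \ref{thm:FKMR}. In the rest of the section we prove it for $d(g)=2$.

\subsection{Lifting geodesics of the model}

Take $A$ as in \eqref{eq:pencil}. The Riccati equation for $\varphi_s^*A$ is solvable for all $s$. So the solution of $\dot\rho=q(\rho)$ starting at any eigenvalue of $A$ exists for all time. Therefore
\begin{equation}\label{eq:real}
\text{all real eigenvalues of $A$ lie in $[-1,1]$ if $\kappa=-1$, in $\{0\}$ if $\kappa=0$, and in $\emptyset$ if $\kappa=1$.}
\end{equation}

Call a regular point \emph{generic} if no $\rho_i$ is a root of $q$. Generic points are dense; fix one and call it $p$. Consider the tuples $(\rho_1,\dots,\rho_\ell)$ that have the same pattern of real and conjugate entries as at $p$, and whose entries are distinct and are not roots of $q$. Let $\Omega$ be the universal cover of the component of this set containing $\rho(p)$. By \eqref{eq:Theta}, the germs $\Theta_i$ at $p$ continue to nowhere zero functions on $\Omega$. So $\Omega$ carries the metric
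$$
h=\sum_i\frac{\Delta_i}{\Theta_i}\,d\rho_i^2 .
$$
A generic point of $M$ \emph{represents} a point of $\Omega$ if, with a suitable numbering, it has the same $\rho_i$ and the same germs $\Theta_i$.

\begin{lem}\label{lem:lift}
For every $h$-geodesic $\beta:[0,s_0)\to\Omega$ there is a geodesic $\gamma:\R\to M$ such that, for $0\leq s<s_0$, the point $\gamma(s)$ represents $\beta(s)$ and $\dot\gamma=\sum\dot\beta_i\,\partial_{\rho_i}$.
\end{lem}

\begin{proof}
Suppose first that $\beta(0)$ is represented. In \eqref{eq:g}, the submanifolds on which only the $\rho_i$ vary are totally geodesic, with induced metric $h$. So the geodesic $\gamma$ with the prescribed initial velocity has the required properties for small $s$. It is defined on $\R$ by completeness.

Suppose the properties hold on $[0,s_1)$ with $s_1<s_0$. By continuity, the roots of $\chi$ at $\gamma(s_1)$ are the $\beta_i(s_1)$. They are simple and are not roots of $q$, hence not of $\chi_S$. Again by continuity, $g^{-1}(d\rho_i,d\rho_i)$ equals the nonzero value of $\Theta_i/\Delta_i$ at $\beta(s_1)$. So $\gamma(s_1)$ is generic. Its germs $\Theta_i$ solve \eqref{eq:Theta} and have the right values, so it represents $\beta(s_1)$. The formula for $\dot\gamma$ persists, since $\partial_{\rho_i}=(\Delta_i/\Theta_i)\grad\rho_i$. Thus the properties hold beyond $s_1$, and so on all of $[0,s_0)$.

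Finally, any two points of $\Omega$ are joined by a broken geodesic. Hence every point of $\Omega$ is represented.
\end{proof}

We obtain geodesics of $h$ by the classical separation of variables. Let $P$ be a real polynomial of degree $<\ell$. Let $y_i(\rho_i)$ be smooth square roots of $\Theta_iP(\rho_i)$ such that
\begin{equation}\label{eq:X}
X=\sum_i\frac{y_i}{\Delta_i}\,\partial_{\rho_i}
\end{equation}
is a real vector field. Then $X$ is locally an $h$-gradient, and $h(X,X)=\sum P(\rho_i)/\Delta_i$ is constant. So the integral curves of $X$ are geodesics.

\subsection{Complex eigenvalues}

\begin{lem}\label{lem:real}
We have $\kappa=-1$, and all eigenvalues of $A$ are real at every point.
\end{lem}

\begin{proof}
Suppose that $\rho_2=\bar\rho_1$ and $\Im\rho_1>0$ at $p$. Keeping $\rho_3,\dots,\rho_\ell$ fixed, move $\rho_1$ in the upper half-plane towards the real number $2$. This leads to a boundary point $o$ of $\Omega$. By \eqref{eq:real}, the other $\rho_j$ differ from $2$. Also, $\Theta_1$ extends holomorphically and without zeros across $t=2$.

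By interpolation, choose $P$ with $\Theta_1(2)P(2)\notin(-\infty,0]$, and with $\Theta_jP(\rho_j)=1$ at $o$ for $j\geq3$. Then \eqref{eq:X}, with $y_2=\bar y_1$, is defined on $\Omega$ near $o$. Put $\Pi(t)=\prod_{j\geq3}(t-\rho_j)$, so that $\Delta_1=2\mathrm i\,(\Im\rho_1)\Pi(\rho_1)$. The field $(\Im\rho_1)X$ extends smoothly to a full neighbourhood of $o$. At $o$, the derivative of $\Im\rho_1$ along it is $-\Re y_1(2)/(2\Pi(2))\neq0$. Choose the sign of $y_1$ to make this negative.

Then an integral curve of $X$ in $\Omega$ tends to $o$ in finite time $s_0$. For its lift $\gamma$, the number $2$ is an eigenvalue of $A$ at $\gamma(s_0)$. This contradicts \eqref{eq:real}.

So the $\rho_i$ are real at all generic points. They are not constant, so $\kappa=-1$ by \eqref{eq:real}. The constant eigenvalues are then among $\pm1$, and the claim follows by continuity.
\end{proof}

\subsection{Real eigenvalues}

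We now have $\Omega=\{-1<\rho_1<\dots<\rho_\ell<1\}$ and $\Theta_i=b_i\Theta(\rho_i)$, with real $b_i\neq0$ and $\Theta>0$ as in P1.

\begin{lem}
We have $\ell=1$.
\end{lem}

\begin{proof}
Suppose $\ell\geq2$, and take a boundary point $o$ with $-1<x=\rho_1=\rho_2<\rho_3<\dots<\rho_\ell<1$. With $\Pi$ as above and $\delta=\rho_2-\rho_1$, we have $\Delta_1=-\delta\,\Pi(\rho_1)$ and $\Delta_2=\delta\,\Pi(\rho_2)$. In both cases below we require $\Theta_jP(\rho_j)=1$ at $o$ for $j\geq3$.

\emph{Case $b_1b_2>0$.} Choose $P$ with $b_1P(x)>0$, and give $y_1,y_2$ the sign of $-\Pi(x)$. The field $\delta X$ extends smoothly across $o$, and
$$
X(\delta^2)=2\Bigl(\frac{y_1}{\Pi(\rho_1)}+\frac{y_2}{\Pi(\rho_2)}\Bigr)
$$
has a negative limit at $o$. So an integral curve of $X$ tends to $o$ in finite time $s_0$. Let $\gamma$ be its lift. Near $\gamma(s_0)$, the polynomial $\chi$ has a smooth real quadratic factor with roots close to $x$. Along $\gamma$ its discriminant equals $\delta^2$ for $s<s_0$. It therefore vanishes at $s_0$ with negative derivative. Just after $s_0$ the endomorphism $A$ has non-real eigenvalues, contradicting Lemma \ref{lem:real}.

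\emph{Case $b_1b_2<0$.} Choose $P=(t-x)P_1$ with $\deg P_1\leq\ell-2$ and $b_2P_1(x)>0$. On the region $\rho_1<x<\rho_2$ write $\rho_1=x-r_1^2$ and $\rho_2=x+r_2^2$ with $r_i>0$. For $i=1,2$ we have $y_i=r_i\tilde y_i$, with $\tilde y_i$ real, smooth and nonzero near $o$, and
$$
\delta X(r_i)=\frac{\tilde y_i}{2\Pi(\rho_i)} .
$$
So $\delta X$ is smooth near $o$ in the coordinates $r_1,r_2,\rho_3,\dots,\rho_\ell$. Choose the signs so that both displayed components are negative. Again an integral curve of $X$ tends to $o$ in finite time. Along it,
$$
\delta\cdot T\longrightarrow(b_2-b_1)\Theta(x)/\Pi(x)\neq0 .
$$
So the smooth function $T=4g(\Lambda,\Lambda)$ is unbounded on a compact segment of the lift, which is absurd.
\end{proof}

The only non-constant eigenvalue $\rho=\tr A-\mathrm{const}$ is thus a smooth function $M\to[-1,1]$.

\begin{lem}\label{lem:last}
At every generic point, $\Theta_1=4B(\rho^2-1)$ as a germ, for some constant $B$, and $A_S^2=\Id$.
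\end{lem}

\begin{proof}
We have $\Theta=(1-t)^\alpha(1+t)^{2-\alpha}$ with $\alpha=1-\lambda/2$. Replacing $(v,A)$ by $(-v,-A)$ if necessary, we may assume $\alpha\leq1$. Consider the geodesic $\gamma$ through the given point that lifts the solution of $\dot\rho=\sqrt{\Theta(\rho)}$. It reaches $\rho=1$ in finite time. This is a maximum of $\rho$, so $\dot\rho$ vanishes there, and $\alpha>0$. Also $\ddot\rho=\frac12\Theta'(\rho)$ stays bounded, so $\alpha\geq1$. Thus $\Theta=1-t^2$, and $\gamma$ reaches both $\rho=1$ and $\rho=-1$ in finite time.

Between these two times, $\cH$ is the orthogonal complement of $\C\dot\gamma=\C\Lambda$, so it is parallel along $\gamma$. By \eqref{eq:main}, $\nabla_{\dot\gamma}A$ vanishes on $\cH$. Hence $A|_\cH$ has a constant matrix $A_0$ in a parallel frame, with eigenvalues among $\pm1$. By \eqref{eq:hor}, the matrix of $\nabla\Lambda|_\cH$ is $B(\rho^2-1)(\rho-A_0)^{-1}$, where $4B=-b_1\neq0$. It must stay bounded as $\rho\to\pm1$. So the resolvent of $A_0$ has only simple poles, and $A_0^2=\Id$.
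\end{proof}

By Lemmas \ref{lem:last} and \ref{lem:ext}, the system \eqref{eq:ext} holds near each generic point, with $\mu=B\rho$ and with $B$ locally constant. Since $d\rho=0$ wherever $\rho=\pm1$, the generic points are exactly those where the holomorphic field $\Lambda$ does not vanish. They form a connected dense set. So $B$ is constant, and $A$ satisfies \eqref{eq:ext} on all of $M$. The identity satisfies \eqref{eq:ext} with $\mu=-B$, and $\cA(g)$ is spanned by $A$ and $\Id$.

Lemma \ref{lem:null} now shows that every $\varphi_s$ preserves $\nabla$. This contradicts the assumption that $v$ is essential, and proves Theorem \ref{thm:YO}. \qed

\end{document}
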